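\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\op{\operatorname{op}}
\newcommand\SSet{\operatorname{\mathcal{SS}et}}
\newcommand\Ho{\operatorname{Ho}}
\newcommand\Ch{\operatorname{Ch}}
\newcommand\Map{\operatorname{Map}}
\newcommand\Cyl{\operatorname{Cyl}}
\newcommand\colim{\operatorname{colim}}
\newcommand\DP{\mathrm{DP}}

\newcommand\ca{\mathcal{A}}
\newcommand\cc{\mathcal{C}}
\newcommand\cm{\mathcal{M}}
\newcommand\cp{\mathcal{P}}
\newcommand\cu{\mathcal{U}}

\begin{document}
\title{Small presentations of stable model categories and large cardinals}
\author{Claude}
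\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the set-theoretical status of the assertion that every stable cofibrantly generated model category is Quillen equivalent to a combinatorial model category. The assertion is equivalent to a statement about indecomposable ultrafilters. It is true if there is no inner model with a measurable cardinal, for instance in the constructible universe, and it is false under Vop\v{e}nka's principle. The positive result holds for the standard notion of cofibrant generation, with no further condition on the cofibrations or on the generating sets. When the domains of the generating cofibrations are strictly small in the sense of Raptis and Rosick\'{y}, we obtain a combinatorial model without any set-theoretical assumption.
\end{abstract}

\maketitle

\section{Introduction}

The articles \cite{Ra, R2, RR} study whether cofibrant generation is enough to guarantee that a model category has a combinatorial model. It was claimed in \cite{Ra} that this is so under Vop\v{e}nka's principle. Raptis and Rosick\'{y} \cite{RR} found an error in the argument and recovered the statement, still under Vop\v{e}nka's principle, for model categories whose generating cofibrations have \emph{strictly} small domains. They left three questions open: whether the statement holds for all cofibrantly generated model categories, whether Vop\v{e}nka's principle is needed in the strict case, and whether cofibrant generation implies strict cofibrant generation.

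Here we answer these questions for stable model categories. Large cardinals turn out to play the opposite role from the expected one. They are not needed in the strict case, and in the general case they are what produces counterexamples.

\medskip

Following Dugger \cite{D, D1}, a \emph{small presentation} of a model category $\cm$ is a Quillen equivalence
$$L_S \SSet^{\cc^{\op}} \rightleftarrows \cm$$
from the left Bousfield localization of the projective model category of simplicial presheaves on a small category $\cc$ at a set of morphisms $S$. Such a localization is combinatorial, simplicial and left proper. A model category is \emph{stable} if it is pointed and suspension is an equivalence of its homotopy category. For a regular cardinal $\kappa$, we call a cofibrantly generated model category \emph{(strictly) $\kappa$-cofibrantly generated} if the domains of its generating cofibrations can be chosen (strictly) $\kappa$-small. Ordinary smallness refers to chains of cellular morphisms, and strict smallness also to wider directed diagrams; see Subsection \ref{small}. Every cofibrantly generated model category is $\kappa$-cofibrantly generated for some $\kappa$.

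We say that an ultrafilter $\cu$ on a set $S$ is \emph{${\geq}\kappa$-indecomposable} if every function from $S$ to a regular cardinal $\nu\geq\kappa$ is bounded on a member of $\cu$. The relevant set-theoretical statement is the following \emph{decomposability principle}.
\begin{itemize}
\item[$\DP(\kappa)$:] There is a cardinal $\lambda$ such that every ${\geq}\kappa$-indecomposable ultrafilter contains a set of cardinality less than $\lambda$.
\end{itemize}
Our results are as follows (see Theorems \ref{main} and \ref{strict}, and Corollary \ref{independence}).
\begin{itemize}
\item[(A)] Every stable $\kappa$-cofibrantly generated model category admits a small presentation if and only if $\DP(\kappa)$ holds. In particular, if there is no inner model with a measurable cardinal, then \emph{every} stable cofibrantly generated model category is Quillen equivalent to a combinatorial model category.
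\item[(B)] Every stable strictly cofibrantly generated model category admits a small presentation. No set-theoretical assumption is needed for this.
\end{itemize}
In the other direction,
\begin{itemize}
\item[(C)] If there is a proper class of measurable cardinals, and in particular under Vop\v{e}nka's principle, then there is a stable $\aleph_1$-cofibrantly generated model category whose homotopy category is not well generated. It is not Quillen equivalent to a combinatorial model category, and it is not strictly cofibrantly generated.
\end{itemize}
Thus the existence of combinatorial models for stable cofibrantly generated model categories is independent of ZFC, relative to a proper class of measurable cardinals. By (C), the claim of \cite{Ra} fails under its own hypothesis. By (B), Vop\v{e}nka's principle can be removed from \cite[Corollary 4.2.2]{RR} in the stable case. We also show, without set-theoretical assumptions, that every object of a stable cofibrantly generated model category is homotopically small with respect to chains (Corollary \ref{chains}).

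\medskip

The positive statements require a passage from smallness in the model category to compactness in its homotopy theory, and there are two obstacles. First, the attaching map of a cell need not factor through a subcomplex with few cells. Since cofibrations need not be monomorphisms, the subcomplexes through which it does factor need not even be closed under intersections. Secondly, nothing is assumed about the size of the codomains of the generating cofibrations, of cylinders, or of the domains of the generating trivial cofibrations relative to arbitrary cofibrations.

To overcome the first obstacle, we test a cell complex only by morphisms into trivially fibrant objects. The sets of cells which determine a given attaching map then form a filter, and smallness makes this filter indecomposable. Stability ensures that such tests suffice: every object is weakly equivalent to a loop object, and a loop object embeds in a trivially fibrant path object. To overcome the second obstacle, we attach cylinders and generating trivial cofibrations to a cell complex as blocks of cells, so that smallness is only ever applied to attaching maps.

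The idea of assigning a filter of supports to an element comes from Trnkov\'{a}'s work on set functors \cite{Tr}. The set-theoretical input for the second part of (A) is Donder's theorem on regular ultrafilters \cite{Do}. Earlier results on stable model categories either start from a finiteness condition, as in Hovey's theorem on finitely generated model categories \cite[Section 7.4]{Ho}, or assume that the homotopy category is compactly generated or well generated \cite{SS, He}. Conversely, Rosick\'{y} showed that stable combinatorial model categories have well generated homotopy categories \cite[Proposition 6.10]{R1}. Our proofs do not use the density results of \cite{RR}. Those rest on \cite[Theorem 6.35]{AR}, which was later found to need an additional hypothesis \cite{ABCPR}.

Stability is essential to our proofs of (A) and (B), and we make no positive claim about unstable model categories. We also do not know the exact consistency strength of the failure of $\DP(\kappa)$. It lies between one measurable cardinal and a proper class of them.

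\medskip

Section 2 introduces the filter of determining sets of cells and relates it to ultrafilters. Section 3 proves the compactness theorem for stable model categories (Theorem \ref{compact}). In Section 4 we deduce the existence of small presentations and construct the example in (C).

\section{Cell Complexes and Ultrafilters}

Model categories are complete and cocomplete and have functorial factorizations, as in \cite{Hi, Ho}. In this section $\cm$ is an arbitrary $\kappa$-cofibrantly generated model category, and $I$ is a set of generating cofibrations with $\kappa$-small domains.

\subsection{Small objects} \label{small}

We recall some terminology from \cite{MRV, RR}. A poset $P$ is \emph{good} if it is well-founded and has a least element $\perp$. An element $p$ is \emph{isolated} if there is a largest element $p^-$ strictly below it. A diagram $V\colon P\to\cm$ on a good poset is \emph{good} if $V_p$ is the colimit of the objects $V_q$, $q<p$, whenever $p\neq{\perp}$ is not isolated. Its \emph{links} are the morphisms $V_{p^-}\to V_p$.

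An object $A$ is \emph{$\kappa$-small} (relative to $I$) if $\cm(A,-)$ preserves the colimit of every good diagram with $I$-cellular links which is indexed by a $\kappa$-directed well-ordered set. It is \emph{strictly $\kappa$-small} if the same holds for all $\kappa$-directed good posets.

By a \emph{cell complex} we mean an object $X$ together with a smooth chain $(X_\xi)_{\xi\leq\gamma}$ from the initial object $X_0$ to $X_\gamma=X$, and pushout squares
$$
\xymatrix{
A_\xi \ar[r]^{a_\xi} \ar[d] & X_\xi \ar[d] \\
B_\xi \ar[r]^-{e_\xi} & X_{\xi+1}
}
$$
in which $A_\xi\to B_\xi$ belongs to $I$. The ordinals $\xi<\gamma$ are the \emph{cells} of $X$. We use the symbols $a_\xi$ and $e_\xi$ also for the composites into later stages. A morphism out of $X$ is determined by its composites with the morphisms $e_\xi$. \emph{Relative} cell complexes are defined in the same way, with $X_0$ arbitrary.

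\subsection{Determining sets of cells}

An object $Z$ is called \emph{injective} if the morphism from $Z$ to the terminal object is a trivial fibration. An object is called \emph{separated} if it admits a monomorphism into an injective object.

Let $X$ be a cell complex with set of cells $\gamma$, and let $Z$ be injective. An \emph{extension rule} in $Z$ is a family $s=(s_\xi)_{\xi<\gamma}$, where $s_\xi$ is a section of the surjection $\cm(B_\xi,Z)\to\cm(A_\xi,Z)$. Each extension rule defines a morphism $f_s\colon X\to Z$ by the recursion
$$f_s e_\xi=s_\xi(f_s a_\xi).$$

\begin{definition}
A subset $Q\subseteq\gamma$ \emph{determines} a morphism $a\colon A\to X$ if $f_sa=f_ta$ whenever $s$ and $t$ are extension rules in the same injective object with $s_\xi=t_\xi$ for all $\xi\in Q$.
\end{definition}

The point of using extension rules in place of morphisms is that they can be modified on each cell independently.

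\begin{lemma} \label{filter}
Let $a\colon A\to X$ be a morphism into a cell complex.
\begin{itemize}
\item[(1)] The sets which determine $a$ form a (possibly improper) filter on $\gamma$.
\item[(2)] Suppose that $Q$ determines $a$. Let $W$ be separated and let $f,g\colon X\to W$ satisfy $fe_\xi=ge_\xi$ for all $\xi\in Q$. Then $fa=ga$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The set $\gamma$ determines $a$, and so does every superset of a determining set. Suppose that $Q$ and $Q'$ determine $a$, and that $s$ and $t$ agree on $Q\cap Q'$. Let $r$ be the rule which equals $s$ on $Q$ and $t$ elsewhere. Then $r$ agrees with $t$ on $Q'$, so $f_sa=f_ra=f_ta$.

(2) After composing with a monomorphism, we may assume that $W$ is injective. Choose sections $s_\xi$ and $t_\xi$ with $s_\xi(fa_\xi)=fe_\xi$ and $t_\xi(ga_\xi)=ge_\xi$. For $\xi\in Q$ these two requirements coincide, so we can take $s_\xi=t_\xi$. By induction on the cells, $f_s=f$ and $f_t=g$. Hence $fa=ga$.
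\end{proof}

\begin{definition}
A directed poset $P$ is \emph{admissible} if the following holds. Let $X$ be a cell complex with set of cells $\gamma$, let $a\colon A\to X$ be a morphism from a domain of $I$, and let $(Q_p)_{p\in P}$ be an increasing family of sets with union $\gamma$. Then some $Q_p$ determines $a$.
\end{definition}

If $P$ is admissible, then so is $\{p\in P\mid p\geq p_0\}$ for each $p_0$. To see this, extend a given family by the empty set at the remaining elements.

\begin{proposition} \label{lifting}
Let $P$ be a directed good poset in which the isolated elements are cofinal. Suppose that, for every domain $A$ of $I$, the functor $\cm(A,-)$ preserves the colimits of good $P$-diagrams with $I$-cellular links. Then $P$ is admissible.
\end{proposition}
\begin{proof}
Let $X$, $a$ and $(Q_p)$ be as in the definition, and suppose that no $Q_p$ determines $a$. For each $q\in P$ choose an injective object $Z_q$ and extension rules $s^q,t^q$ in $Z_q$ which agree on $Q_q$, such that the associated morphisms $f_q,g_q\colon X\to Z_q$ satisfy $f_qa\neq g_qa$. Put
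$$E=\prod_{q\in P}(Z_q\times Z_q),\qquad h=(f_q,g_q)_{q\in P}\colon X\to E.$$
For $p\in P$, let $E_p\to E$ be the split monomorphism which is the diagonal in the factors with $q\geq p$ and the identity in the others. The objects $E_p$ form an increasing family of subobjects of $E$. A morphism into $E$ factors through $E_p$ exactly when its two $q$-components are equal for all $q\geq p$.

By well-founded recursion we construct a good diagram $V\colon P\to\cm$ with compatible morphisms $V_p\to E_p$. Let $V_\perp$ be the initial object. If $p$ is isolated, factor $V_{p^-}\to E_{p^-}\to E_p$ as an $I$-cellular morphism $V_{p^-}\to V_p$ followed by a trivial fibration $V_p\to E_p$. At all other elements take colimits. Let $V_\infty=\colim_P V$.

We lift $h$ to a morphism $\tilde h\colon X\to V_\infty$ over $E$, one cell at a time. Suppose that $\tilde h$ is defined on $X_\xi$. By hypothesis, $\tilde ha_\xi$ factors through some $V_p$. We may assume that $p$ is isolated and that $\xi\in Q_p$. Then $ha_\xi$ factors through $E_p$, so $f_qa_\xi=g_qa_\xi$ for all $q\geq p$. For these $q$ we also have $s^q_\xi=t^q_\xi$, and therefore $f_qe_\xi=g_qe_\xi$. Hence $he_\xi$ factors through $E_p$, and we obtain a square
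$$
\xymatrix{
A_\xi \ar[r] \ar[d] & V_p \ar[d] \\
B_\xi \ar[r] \ar@{-->}[ur] & E_p
}
$$
which commutes because $E_p\to E$ is a monomorphism. A diagonal lift extends $\tilde h$ to $X_{\xi+1}$. At limit ordinals we use the universal property of the colimit.

Finally, $\tilde ha$ also factors through some $V_p$. Then $ha$ factors through $E_p$, so $f_pa=g_pa$. This is a contradiction.
\end{proof}

\begin{corollary} \label{admissible}
\begin{itemize}
\item[(1)] Every regular cardinal $\nu\geq\kappa$ is an admissible poset.
\item[(2)] If the domains of $I$ are strictly $\kappa$-small, then every $\kappa$-directed poset is admissible.
\end{itemize}
\end{corollary}
\begin{proof}
(1) is immediate from Proposition \ref{lifting}. For (2), let $P$ be $\kappa$-directed and choose a well-founded cofinal subset $P_0\subseteq P$. Order $P_0\times\{0,1\}$ lexicographically and adjoin a least element $\perp$. The result is a $\kappa$-directed good poset $P'$ in which each $(p,1)$ is isolated. By Proposition \ref{lifting}, $P'$ is admissible. Given a family $(Q_p)_{p\in P}$, apply this to $Q_\perp=\varnothing$ and $Q_{(p,i)}=Q_p$.
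\end{proof}

\subsection{Indecomposable ultrafilters}

The principle $\DP(\kappa)$ is what allows us to pass from chains to general directed posets.

\begin{proposition} \label{dp-admissible}
If $\DP(\kappa)$ holds, then there is a regular cardinal $\lambda$ such that every $\lambda$-directed poset is admissible.
\end{proposition}
\begin{proof}
Let $\lambda$ be a regular cardinal which witnesses $\DP(\kappa)$. It suffices to show that every morphism $a\colon A\to X$ from a domain of $I$ to a cell complex is determined by a set of fewer than $\lambda$ cells.

Suppose not. By Lemma \ref{filter}(1), there is an ultrafilter $\cu$ on the set of cells $\gamma$ which contains every set that determines $a$, and also the complement of every set of cardinality less than $\lambda$. Let $\nu\geq\kappa$ be regular and let $\varphi\colon\gamma\to\nu$ be a function. By Corollary \ref{admissible}(1), one of the sets $\{\xi\mid\varphi(\xi)<\alpha\}$, $\alpha<\nu$, determines $a$ and so belongs to $\cu$. Thus $\cu$ is ${\geq}\kappa$-indecomposable, contrary to the choice of $\lambda$.
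\end{proof}

An ultrafilter on a cardinal $\mu$ is \emph{uniform} if all of its members have cardinality $\mu$. Every ultrafilter restricts to a uniform one on a member of least cardinality, and restriction preserves indecomposability. So $\DP(\kappa)$ says that only a set of cardinals carry a uniform ${\geq}\kappa$-indecomposable ultrafilter.

An ultrafilter on $\mu$ is \emph{regular} if it has members $S_i$, $i<\mu$, such that each point of $\mu$ lies in $S_i$ for only finitely many $i$. Donder \cite{Do} proved that if there is no inner model with a measurable cardinal, then every uniform ultrafilter on a singular cardinal is regular.

\begin{proposition} \label{status}
\begin{itemize}
\item[(1)] $\DP(\aleph_0)$ holds.
\item[(2)] If there is no inner model with a measurable cardinal, then $\DP(\kappa)$ holds for every regular cardinal $\kappa$.
\item[(3)] If there is a proper class of measurable cardinals, then $\DP(\kappa)$ fails for every uncountable regular cardinal $\kappa$.
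\end{itemize}
\end{proposition}
\begin{proof}
Let $\cu$ be a uniform ${\geq}\kappa$-indecomposable ultrafilter on an infinite cardinal $\mu$. There is a function $\mu\to\operatorname{cf}(\mu)$ which is bounded only on sets of cardinality less than $\mu$. Hence $\operatorname{cf}(\mu)<\kappa$, which proves (1).

For (2), suppose that $\mu\geq\kappa$. Then $\mu$ is singular, so $\cu$ is regular by Donder's theorem. Let $(S_i)_{i<\mu}$ witness this. Define $\varphi\colon\mu\to\kappa$ by letting $\varphi(x)$ be the largest $i<\kappa$ with $x\in S_i$, or $0$ if there is none. For each $i<\kappa$ we have $\varphi\geq i$ on $S_i$. So $\varphi$ is not bounded on any member of $\cu$, a contradiction.

For (3) we use the standard construction of a sum of ultrafilters. Let $\kappa_0<\kappa_1<\cdots$ be measurable, let $\cu_n$ be a nonprincipal $\kappa_n$-complete ultrafilter on $\kappa_n$, and let $\mathcal D$ be a nonprincipal ultrafilter on $\omega$. Define an ultrafilter $\cu$ on $\coprod_n\kappa_n$ by
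$$S\in\cu\iff\{n\mid S\cap\kappa_n\in\cu_n\}\in\mathcal D.$$
Its members have cardinality $\sup_n\kappa_n$, which can be made arbitrarily large. Let $\varphi$ be a function from $\coprod_n\kappa_n$ to an uncountable regular cardinal $\nu$. If $\kappa_n<\nu$, then $\varphi$ is bounded on $\kappa_n$. If $\kappa_n>\nu$, then $\varphi$ is constant on a member of $\cu_n$. These two cases cover all but at most one $n$, and countably many bounds in $\nu$ have a common upper bound. Hence $\cu$ is ${\geq}\aleph_1$-indecomposable.
\end{proof}

\section{Filtered Colimits in Stable Model Categories}

\subsection{The underlying $\infty$-category} \label{facts}

We write $\cm_\infty$ for the $\infty$-category obtained from a model category $\cm$ by inverting the weak equivalences, and $[K,X]$ for morphisms in $\Ho(\cm)$. The following standard facts will be used.
\begin{itemize}
\item[(i)] The $\infty$-category $\cm_\infty$ is locally small and has small limits and colimits. For a small category $\cc$, every functor $\cc\to\cm_\infty$ is equivalent to one which comes from a functor $\cc\to\cm$, and its colimit is the homotopy colimit of the latter \cite[Chapter 7, in particular Theorem 7.9.8]{Ci}. If $\cm$ is stable, then so is $\cm_\infty$.
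\item[(ii)] A Quillen adjunction induces an adjunction of the underlying $\infty$-categories \cite{MG}. This is an equivalence exactly for Quillen equivalences. If $\cm$ is combinatorial, then $\cm_\infty$ is presentable \cite{D1}, \cite[Proposition A.3.7.6]{Lu}.
\item[(iii)] Every small $\lambda$-filtered $\infty$-category receives a cofinal functor from a $\lambda$-directed poset \cite[Section 5.3.1]{Lu}. So an object $K$ is $\lambda$-compact as soon as $\Map(K,-)$ preserves colimits indexed by $\lambda$-directed posets.
\item[(iv)] A locally small stable $\infty$-category with small coproducts is presentable if it has a generator which is $\lambda$-compact for some regular cardinal $\lambda$ \cite[Corollary 1.4.4.2]{Lu2}.
\end{itemize}
If size is handled by a universe, then all set-theoretical hypotheses are understood to refer to the small sets.

\subsection{Two replacement lemmas}

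For the rest of this section, $\cm$ is a stable $\kappa$-cofibrantly generated model category. We fix generating sets $I$ and $J$, where the domains of $I$ are $\kappa$-small.

\begin{lemma} \label{separated}
For every cofibrant object $Y$ there is a weak equivalence $Y\to W$ such that $W$ is fibrant and separated.
\end{lemma}
\begin{proof}
Let $V$ be a fibrant object which represents $\Sigma Y$. Factor $0\to V$ as a trivial cofibration $0\to Z$ followed by a fibration $Z\to V$. Then $Z$ is fibrant and weakly equivalent to $0$, so it is injective. The kernel $W$ of $Z\to V$ is a fibrant subobject of $Z$, and it represents $\Omega V$. By stability, $Y\cong\Omega\Sigma Y\cong W$ in $\Ho(\cm)$. Since $Y$ is cofibrant and $W$ is fibrant, this isomorphism is represented by a morphism of $\cm$.
\end{proof}

The next lemma represents a homotopy class by a morphism which is carried by a bounded number of cells. Note that $K$ is not assumed to be small.

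\begin{lemma} \label{blocks}
For every cell complex $K$ there is a cardinal $\theta$ with the following property. Given a cell complex $X$ and $b\in[K,X]$, there is a cell complex $X'$ which has $X$ as an initial stage, together with a morphism $b'\colon K\to X'$, such that:
\begin{itemize}
\item[(1)] the cells of $X'$ outside $X$ are divided into consecutive intervals of cardinality at most $\theta$, called \emph{blocks}, and the attachment of each block is a trivial cofibration;
\item[(2)] $b'$ represents the image of $b$ in $[K,X']$;
\item[(3)] there is a last block, and if $f\colon X'\to W$ satisfies $fe_\xi=0$ for all cells $\xi$ of this block, then $fb'=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Factor each $j\in J$ as a relative cell complex $j'$ followed by a trivial fibration. Then $j'$ is a trivial cofibration with the same domain as $j$, and $j$ is a retract of $j'$. The domains of $J$ are small relative to all trivial cofibrations \cite[Proposition 2.1.16]{Ho}. We may therefore replace $J$ by the set of these $j'$.

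Choose a cylinder $K\sqcup K\to\Cyl(K)\to K$ whose first morphism is a relative cell complex. The first end inclusion $i_0\colon K\to\Cyl(K)$ is a trivial cofibration. It is also a relative cell complex, obtained by attaching the cells of the second copy of $K$ and then those of the cylinder. Let $\theta$ bound the number of cells in $i_0$ and in each member of $J$.

The small object argument gives a fibrant replacement $X\to X^f$ which is a transfinite composite of pushouts of single members of $J$. Each such pushout will be a block. Represent $b$ by a morphism $K\to X^f$, and let $X^f\to X'$ be the pushout of $i_0$ along this morphism. This is the last block. Let $b'$ be the composite of the second end inclusion with $\Cyl(K)\to X'$. Then (1) and (2) are clear, and (3) holds because the last block includes all cells of the second copy of $K$.
\end{proof}

\subsection{Compactness}

\begin{theorem} \label{compact}
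For every object $K$ of $\cm$ there is a regular cardinal $\lambda$ such that the functor $\Map(K,-)$ on $\cm_\infty$ preserves colimits indexed by admissible $\lambda$-directed posets.
\end{theorem}
\begin{proof}
We may assume that $K$ is a cell complex. Let $\lambda$ be a regular cardinal greater than the cardinal $\theta$ of Lemma \ref{blocks}. Let $P$ be an admissible $\lambda$-directed poset and $D\colon P\to\cm_\infty$ a diagram. The main task is to show that
\begin{equation} \label{comparison}
\colim_{p\in P}\,[K,D_p]\longrightarrow[K,\colim_P D]
\end{equation}
is surjective.

\smallskip

\emph{Step 1: a cell structure on the colimit.} By \ref{facts}(i), we may assume that $D$ is a diagram in $\cm$. We may further assume that it is a cell complex for the projective model structure on $\cm^P$ \cite[Theorem 11.6.1]{Hi}. Thus $D$ is built by attaching cells $P(q,-)\cdot A\to P(q,-)\cdot B$, with $q\in P$ and $A\to B$ in $I$. Its colimit $X$ in $\cm$ represents the colimit in $\cm_\infty$, and it is a cell complex with one cell for each cell of $D$.

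For a cell $\xi$ of $X$, let $\ell(\xi)\in P$ be the corresponding element $q$. If $\ell(\xi)\leq p$, then $e_\xi$ factors through $D_p\to X$. Moreover, $X$ is obtained from $D_p$ by attaching the cells with $\ell(\xi)\not\leq p$ in their given order. So $D_p\to X$ is a cofibration between cofibrant objects, and $X/D_p$ is its homotopy cofiber.

\smallskip

\emph{Step 2: levels for the blocks.} Let $b\in[K,X]$, and choose $X'$ and $b'$ as in Lemma \ref{blocks}. We extend $\ell$ to all cells of $X'$, so that it is constant on each block and so that, for each cell $\xi$ outside $X$,
\begin{equation} \label{levels}
\{\eta<\xi\mid\ell(\eta)\leq\ell(\xi)\}\quad\text{determines}\quad a_\xi\colon A_\xi\to X'_\xi.
\end{equation}
Suppose that $\ell$ is defined on all cells which precede a block $\beta$. For $\xi\in\beta$, the sets
$$Q_p=\{\eta<\xi\mid\eta\in\beta\}\cup\{\eta\mid\eta\text{ precedes }\beta\text{ and }\ell(\eta)\leq p\},\qquad p\in P,$$
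form an increasing family whose union is the set of cells of $X'_\xi$. Since $P$ is admissible, some $Q_{p_\xi}$ determines $a_\xi$. The block has fewer than $\lambda$ cells, so the elements $p_\xi$, $\xi\in\beta$, have an upper bound in $P$. We take this bound as the value of $\ell$ on $\beta$. Then \eqref{levels} holds for the cells of $\beta$.

\smallskip

\emph{Step 3: the class $b$ vanishes in a cofiber.} Let $p$ be the value of $\ell$ on the last block. By Lemma \ref{separated}, there is a weak equivalence $X/D_p\to W$ with $W$ fibrant and separated. The composite $f\colon X\to X/D_p\to W$ satisfies
\begin{equation} \label{vanishing}
fe_\xi=0\quad\text{whenever }\ell(\xi)\leq p.
\end{equation}
We extend $f$ over $X'$ block by block, preserving \eqref{vanishing}.

If the value of $\ell$ on a block is not below or equal to $p$, we choose any extension over it. One exists because $W$ is fibrant and the attachment of the block is a trivial cofibration.

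Otherwise we treat the cells $\xi$ of the block in order. Suppose that $f$ is defined on $X'_\xi$. By \eqref{vanishing}, it agrees with the zero morphism on all cells of the set in \eqref{levels}.Since $W$ is separated, Lemma \ref{filter}(2) gives $fa_\xi=0$. We can therefore extend $f$ to $X'_{\xi+1}$ by putting $fe_\xi=0$.

The resulting morphism $f\colon X'\to W$ vanishes on the cells of the last block, so $fb'=0$. It follows that the image of $b$ in $[K,X/D_p]$ is zero. By stability, $b$ lifts to $[K,D_p]$. Hence \eqref{comparison} is surjective.

\smallskip

\emph{Step 4: conclusion.} Suppose that $c\in[K,D_{p_0}]$ becomes zero in the colimit. The poset $P'=\{p\mid p\geq p_0\}$ is cofinal in $P$, admissible and $\lambda$-directed. The fibers $F_p$ of the morphisms $D_{p_0}\to D_p$ form a $P'$-diagram in $\cm_\infty$. By stability, its colimit is the fiber of $D_{p_0}\to\colim_PD$. So $c$ lifts to this colimit, and by the surjectivity already proved it lifts to some $F_p$. Thus $c$ becomes zero in $D_p$, and \eqref{comparison} is bijective.

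Applying this to all shifts of $D$, we see that the comparison map of mapping spectra induces isomorphisms on all homotopy groups. The theorem follows.
\end{proof}

\begin{corollary} \label{chains}
Let $\cm$ be a stable cofibrantly generated model category. For every object $K$, the functor $\Map(K,-)$ on $\cm_\infty$ preserves colimits of $\nu$-chains for all sufficiently large regular cardinals $\nu$.
\end{corollary}
\begin{proof}
Combine Theorem \ref{compact} with Corollary \ref{admissible}(1).
\end{proof}

\begin{corollary} \label{presentable}
Let $\cm$ be a stable $\kappa$-cofibrantly generated model category. If $\DP(\kappa)$ holds, or if $\cm$ is strictly $\kappa$-cofibrantly generated, then $\cm_\infty$ is presentable.
\end{corollary}
\begin{proof}
By Proposition \ref{dp-admissible} or Corollary \ref{admissible}(2), all $\lambda$-directed posets are admissible once $\lambda$ is large enough. By Theorem \ref{compact} and \ref{facts}(iii), every object of $\cm_\infty$ is then $\lambda$-compact for some $\lambda$.

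Let $G$ be the coproduct in $\cm_\infty$ of all shifts of the cofibers $B/A$ of the morphisms $A\to B$ in $I$. If $[G,Y]=0$, then induction on the cells shows that $\Map(X,Y)$ is contractible for every cell complex $X$, and so $Y\simeq0$ (cf.\ \cite[Theorem 7.3.1]{Ho}). Thus $G$ is a generator, and \ref{facts}(iv) applies.
\end{proof}

\section{Small Presentations of Stable Model Categories}

\subsection{From presentability to presentations}

The following consequence of Dugger's theory of universal model categories is well known to experts. We include a proof because $\cm$ is not assumed to be combinatorial.

\begin{proposition} \label{presentation}
A model category $\cm$ admits a small presentation if and only if $\cm_\infty$ is presentable.
\end{proposition}
\begin{proof}
Necessity follows from \ref{facts}(ii). Conversely, suppose that $\cm_\infty$ is presentable. Then there is a small full subcategory $\ca\subseteq\cm_\infty$ such that the induced functor $\cp(\ca)\to\cm_\infty$ from the $\infty$-category of presheaves is an accessible localization \cite[Section 5.5.1]{Lu}. Choose a small ordinary category $\cc$ and a functor $\cc\to\ca$ which exhibits $\ca$ as a localization of $\cc$ \cite[Proposition 7.3.15]{Ci}. The restriction functor $\cp(\ca)\to\cp(\cc)$ is fully faithful and preserves colimits. Hence the composite
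$$L\colon\cp(\cc)\to\cp(\ca)\to\cm_\infty$$
is an accessible localization, and so it is the localization at a set of morphisms $S$ \cite[Section 5.5.4]{Lu}.

By \ref{facts}(i), the functor $\cc\to\cm_\infty$ comes from a functor $\cc\to\cm$. By \cite[Proposition 2.3]{D}, there is a left Quillen functor $F\colon\SSet^{\cc^{\op}}\to\cm$ whose restriction to the representable presheaves is weakly equivalent to this functor. The functor induced by $F$ on $\infty$-categories preserves colimits and agrees with $L$ on $\cc$, so it is equivalent to $L$.

Represent $S$ by morphisms between cofibrant objects. Then $F$ sends these to weak equivalences, and therefore it is a left Quillen functor on $L_S\SSet^{\cc^{\op}}$ \cite[Proposition 3.3.18]{Hi}. As such, it induces an equivalence of $\infty$-categories, so it is a Quillen equivalence.
\end{proof}

\subsection{The main results}

\begin{theorem} \label{main}
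For a regular cardinal $\kappa$, the following are equivalent.
\begin{itemize}
\item[(1)] Every stable $\kappa$-cofibrantly generated model category admits a small presentation.
\item[(2)] Every stable $\kappa$-cofibrantly generated model category is Quillen equivalent to a combinatorial model category.
\item[(3)] The homotopy category of every stable $\kappa$-cofibrantly generated model category is well generated.
\item[(4)] $\DP(\kappa)$ holds.
\end{itemize}
\end{theorem}
\begin{proof}
(4) implies (1) by Corollary \ref{presentable} and Proposition \ref{presentation}. Clearly (1) implies (2).

Assume (2), and let $\cm$ be as in (3). Then $\cm_\infty$ is $\lambda$-presentable for some $\lambda$. A coproduct $\coprod_iY_i$ in $\cm_\infty$ is a $\lambda$-filtered colimit of coproducts of fewer than $\lambda$ objects, each of which is $\lambda$-compact and maps to one summand $Y_i$. So the $\lambda$-compact objects form, up to isomorphism, a perfect set of $\lambda$-small generators of $\Ho(\cm)$ (cf.\ \cite[Proposition 6.10]{R1}). This proves (3).

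Finally, (3) implies (4) by Proposition \ref{example} below.
\end{proof}

\begin{theorem} \label{strict}
Every stable strictly cofibrantly generated model category admits a small presentation. In particular, a stable cofibrantly generated model category admits a small presentation if the domains of its generating cofibrations are presentable objects, or if they are $\aleph_0$-small.
\end{theorem}
\begin{proof}
The first statement follows from Corollary \ref{presentable} and Proposition \ref{presentation}. Presentable objects are strictly small. The case of $\aleph_0$-small domains also follows from Theorem \ref{main} and Proposition \ref{status}(1).
\end{proof}

\begin{corollary} \label{independence}
Consider the assertion that every stable cofibrantly generated model category is Quillen equivalent to a combinatorial model category.
\begin{itemize}
\item[(1)] It is true if there is no inner model with a measurable cardinal. In particular, it is true if $V=L$.
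\item[(2)] It is false if there is a proper class of measurable cardinals. In particular, it is false under Vop\v{e}nka's principle.
\end{itemize}
\end{corollary}
\begin{proof}
Apply Theorem \ref{main} and Proposition \ref{status}. Vop\v{e}nka's principle implies the existence of arbitrarily large measurable cardinals \cite[Appendix]{AR}.
\end{proof}

\subsection{An example}

Suppose that $\DP(\kappa)$ fails. We first construct a functor on vector spaces which preserves colimits of $\kappa$-directed chains but is not accessible. All vector spaces are over the field $k$ with two elements.

Let $\cu$ be a uniform ${\geq}\kappa$-indecomposable ultrafilter on an infinite cardinal $\mu$. For a vector space $V$, let $F_\cu(V)$ be the quotient of $V^\mu$ by the subspace of those functions $x\colon\mu\to V$ which take fewer than $\mu$ values on some member of $\cu$. This defines an additive functor, and $F_\cu(V)=0$ if $|V|<\mu$. Put
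$$F(V)=\bigoplus_\cu F_\cu(V),$$
where the sum ranges over all such ultrafilters on all infinite cardinals. For each $V$, only a set of summands are nonzero. So $F$ is a well-defined additive functor on vector spaces, and it is exact because short exact sequences of vector spaces split.

\begin{lemma} \label{functor}
\begin{itemize}
\item[(1)] $F$ preserves colimits of $\kappa$-directed chains.
\item[(2)] For arbitrarily large cardinals $\mu$, there is an element of $F(k^{(\mu)})$ which is not in the image of $F(k^{(T)})$ for any subset $T\subseteq\mu$ with $|T|<\mu$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) It suffices to treat a single functor $F_\cu$ and a chain $(V_\alpha)_{\alpha<\nu}$ with $\nu\geq\kappa$ regular. Let $V$ be its colimit.

Given $x\colon\mu\to V$, choose for each $i<\mu$ a stage from which $x(i)$ comes. By indecomposability, these stages are bounded by some $\alpha$ on a member of $\cu$. So the class of $x$ comes from $F_\cu(V_\alpha)$.

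Now let $x\colon\mu\to V_\alpha$ have zero class in $F_\cu(V)$. Then the composite of $x$ with $V_\alpha\to V$ takes fewer than $\mu$ values on some $S\in\cu$. Choosing a preimage of each value, we find $y\colon S\to V_\alpha$ with fewer than $\mu$ values such that $x(i)$ and $y(i)$ have the same image in $V$ for all $i\in S$. By indecomposability, there is a stage $\beta\geq\alpha$ at which $x(i)$ and $y(i)$ agree for all $i$ in a member of $\cu$. So the class of $x$ is zero in $F_\cu(V_\beta)$.

(2) Since $\DP(\kappa)$ fails, arbitrarily large cardinals $\mu$ carry an ultrafilter $\cu$ as above. The inclusion of the standard basis $\mu\to k^{(\mu)}$ is injective and $\cu$ is uniform, so its class in $F_\cu(k^{(\mu)})$ is nonzero. On the other hand, $F_\cu(k^{(T)})=0$ when $|T|<\mu$.
\end{proof}

Let $\ca$ be the category of triples $(V,V',\phi)$, where $V$ and $V'$ are vector spaces and $\phi\colon F(V)\to V'$ is linear. Limits in $\ca$ are formed componentwise. The colimit of a diagram $(V_i,V'_i,\phi_i)$ has first component $V=\colim V_i$, and its second component is the pushout of
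$$F(V)\longleftarrow\colim F(V_i)\longrightarrow\colim V'_i.$$
Since $F$ is exact, $\ca$ is a complete and cocomplete abelian category in which kernels and cokernels are formed componentwise. By Lemma \ref{functor}(1), colimits of $\kappa$-directed chains are also formed componentwise. The functors $(V,V',\phi)\mapsto V$ and $(V,V',\phi)\mapsto V'$ are corepresented by the projective objects
$$G=(k,F(k),\mathrm{id})\qquad\text{and}\qquad G'=(0,k,0).$$

\begin{proposition} \label{example}
If $\DP(\kappa)$ fails, then the category $\Ch(\ca)$ of unbounded chain complexes has a stable $\kappa$-cofibrantly generated model structure whose homotopy category is not well generated.
\end{proposition}
\begin{proof}
We transfer the projective model structure along the forgetful functor $\Ch(\ca)\to\Ch(k)\times\Ch(k)$. The candidate generating sets are the usual ones,
$$I=\{S^{n-1}H\to D^nH\},\qquad J=\{0\to D^nH\},\qquad n\in\mathbb Z,\ H\in\{G,G'\}.$$
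Their domains are $\kappa$-small, because colimits of $\kappa$-directed chains are formed componentwise. Every $J$-cellular morphism is an inclusion $X\to X\oplus C$ with $C$ contractible, so it is a quasi-isomorphism. By Kan's transfer theorem \cite[Theorem 11.3.2]{Hi}, $\Ch(\ca)$ is a cofibrantly generated model category with these generating sets. Its weak equivalences are the quasi-isomorphisms and its fibrations are the epimorphisms. All objects are fibrant and the loop functor is a shift, so the model category is stable.

Regard $G$ and $G'$ as complexes concentrated in degree $0$. They are cofibrant. For a set $T$, the coproduct $\coprod_TG=(k^{(T)},F(k^{(T)}),\mathrm{id})$ is therefore also a coproduct in the homotopy category, and
$$\Big[G',\coprod_TG\Big]\cong F(k^{(T)})$$
naturally in $T$. By Lemma \ref{functor}(2), there are arbitrarily large $\mu$ and morphisms $G'\to\coprod_\mu G$ in the homotopy category which do not factor through a coproduct of fewer than $\mu$ summands. So $G'$ is not $\lambda$-small with respect to coproducts for any $\lambda$. But every object of a well generated triangulated category is $\lambda$-small for some $\lambda$ \cite[Proposition 8.4.2]{Ne}.
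\end{proof}

\begin{remark}
By Theorem \ref{strict}, the model category $\Ch(\ca)$ is not strictly cofibrantly generated, nor is it Quillen equivalent to any stable model category which is. Together with Proposition \ref{status}(3), this completes the proof of (C).
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABCPR} J. Ad\'{a}mek, A. Brooke-Taylor, T. Campion, L. Positselski and J. Rosick\'{y}, \emph{Colimit-dense subcategories}, Comment. Math. Univ. Carolin. 60 (2019), 447--462.

\bibitem{AR} J. Ad\'{a}mek and J. Rosick\'{y}, \emph{Locally Presentable and Accessible Categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem{Ci} D.-C. Cisinski, \emph{Higher Categories and Homotopical Algebra}, Cambridge Stud. Adv. Math. 180, Cambridge University Press, 2019.

\bibitem{Do} H.-D. Donder, \emph{Regularity of ultrafilters and the core model}, Israel J. Math. 63 (1988), 289--322.

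\bibitem{D} D. Dugger, \emph{Universal homotopy theories}, Adv. Math. 164 (2001), 144--176.

\bibitem{D1} D. Dugger, \emph{Combinatorial model categories have presentations}, Adv. Math. 164 (2001), 177--201.

\bibitem{He} A. Heider, \emph{Two results from Morita theory of stable model categories}, arXiv:0707.0707.

\bibitem{Hi} P. S. Hirschhorn, \emph{Model Categories and Their Localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{Ho} M. Hovey, \emph{Model Categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem{Lu} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{Lu2} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem{MRV} M. Makkai, J. Rosick\'{y} and L. Vok\v{r}\'{\i}nek, \emph{On a fat small object argument}, Adv. Math. 254 (2014), 49--68.

\bibitem{MG} A. Mazel-Gee, \emph{Quillen adjunctions induce adjunctions of quasicategories}, New York J. Math. 22 (2016), 57--93.

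\bibitem{Ne} A. Neeman, \emph{Triangulated Categories}, Ann. of Math. Stud. 148, Princeton University Press, 2001.

\bibitem{Ra} G. Raptis, \emph{On the cofibrant generation of model categories}, J. Homotopy Relat. Struct. 4 (2009), 245--253.

\bibitem{RR} G. Raptis and J. Rosick\'{y}, \emph{Small presentations of model categories and Vop\v{e}nka's principle}, Homology Homotopy Appl. 20 (2018), 303--328; arXiv:1703.08094.

\bibitem{R1} J. Rosick\'{y}, \emph{Generalized Brown representability in homotopy categories}, Theory Appl. Categ. 14 (2005), 451--479.

\bibitem{R2} J. Rosick\'{y}, \emph{Are all cofibrantly generated model categories combinatorial?}, Cah. Topol. G\'{e}om. Diff\'{e}r. Cat\'{e}g. 50 (2009), 233--238.

\bibitem{SS} S. Schwede and B. Shipley, \emph{Stable model categories are categories of modules}, Topology 42 (2003), 103--153.

\bibitem{Tr} V. Trnkov\'{a}, \emph{On descriptive classification of set-functors I}, Comment. Math. Univ. Carolin. 12 (1971), 143--174.

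\end{thebibliography}

\end{document}
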